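\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\st}{\,s.t.}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\unsat}{unsat}

\begin{document}

\title{On the Inapproximability of the\\ Bilevel Minimum Spanning Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the bilevel minimum spanning tree (BMST) problem, a leader selects
  a forest, which a follower with different costs extends to a spanning
  tree. Buchheim, Henke, and Hommelsheim proved that it is NP-hard to
  approximate BMST within $96/95$, even if the follower's edges form a
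  tree. Their proof imports this factor from the Steiner tree problem,
  and thereby relies on the PCP theorem, parallel repetition, the
  Fourier analysis of long codes, and a construction with gadgets and
  expanders.

  We give a short proof that uses only the first of these ingredients,
  in its basic form with an unspecified constant. The rest consists of
  three elementary counting arguments. The proof excludes every factor
  below $3/2$, even if the follower's edges form a path and all
  leader's edges have unit cost.
\end{abstract}

\section{Introduction}

In bilevel optimization, a leader commits to a decision, and a follower
then reacts in the way that is best for himself. The leader evaluates
the joint outcome by her own objective function. This can make her task
hard even when the underlying single-level problem is easy. In this
paper, we look for a simple explanation of this effect in the case of
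spanning trees.

An instance of the bilevel minimum spanning tree problem consists of a
connected multigraph $G=(V,E)$, a partition of $E$ into leader's edges
$E^\ell$ and follower's edges $E^f$, and two cost functions
$c,d\colon E\to\mathbb{R}_{\geq 0}$, extended additively to edge sets.
The leader has to solve
\begin{equation}\tag{BMST}
\begin{aligned}
  \min~ & c(X\cup Y)\\
  \st~ & X\subseteq E^\ell\\
  & Y\in\argmin\{d(Y')\mid Y'\subseteq E^f,\
    X\cup Y'\text{ is a spanning tree of }G\}\;.
\end{aligned}
\end{equation}
The optimum responses to a feasible choice $X$ are the possible results
of Kruskal's algorithm: starting from $X$, the follower scans $E^f$ by
non-decreasing $d$ and takes each edge that does not close a cycle. Our
arguments hold for every way of breaking ties, so they cover the
optimistic and the pessimistic setting at once.

Shi \emph{et al.}~\cite{shi19} conjectured that BMST is NP-hard, in a
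model where the follower has access to all edges. Buchheim \emph{et
al.}~\cite{bhh22} confirmed this. Their main result
\cite[Theorem~12]{bhh22} says that, unless P$\,=\,$NP, no
polynomial-time algorithm approximates BMST within $\frac{96}{95}$, even
if $E^f$ is a tree. They carry this bound over to the model
of~\cite{shi19}, to the case where $E^f$ is a matching, and to unit costs
on $E^\ell$. We are not aware of another proof of this bound, or of an
improvement. Recent work on related bilevel problems can be found
in~\cite{bdlmm26,muluk26}.

The proof in~\cite{bhh22} is a reduction from the Steiner forest
problem. The reduction itself is short, but it only transfers a gap, and
the work of creating that gap is done by Chleb\'ik and
Chleb\'ikov\'a~\cite{chlebik08}. Building on Thimm~\cite{thimm03}, they
use gadgets and expanders to reduce from H\aa stad's theorem on linear
equations~\cite{hastad01}. The latter is in turn derived from the PCP
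theorem~\cite{almss98,as98} by parallel repetition~\cite{raz98} and a
Fourier analysis of long codes.

Our contribution is a proof that replaces this entire chain, from the
PCP theorem onwards, by three short lemmas. It also raises the bound
from $\frac{96}{95}$ to $\frac32-\varepsilon$. The idea is that a single
follower's edge can force the leader to buy an $s$-$t$-path in an
edge-colored graph, while his other edges charge her for every color
that this path misses. A 3-SAT formula is easily encoded in this form.
By substituting the graph into itself a constant number of times, any
positive fraction of missing colors is pushed up to nearly one half. For
this reason, we need no numerical hardness result as a starting point.
We use no result from~\cite{bhh22}.

Several of our tools have predecessors. Enforcing a connection by an
edge that is cheap for the follower and expensive for the leader is the
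central idea of~\cite{bhh22}. Reductions from 3-SAT to paths without
repeated colors are known from rainbow
connectivity~\cite{cfmy11,uchizawa13}. Karger \emph{et
al.}~\cite{karger97} amplified gaps for longest paths by substituting a
graph into itself. The work closest to our amplification step is that of
Cou\"etoux \emph{et al.}~\cite{couetoux17}, who gave a self-reduction for
collecting many labels on a path in an acyclic digraph. Finally, long
paths linked by free edges of lower priority appear in the hardness
proof for priority Steiner trees by Chuzhoy \emph{et
al.}~\cite{chuzhoy08}.

The three lemmas are proved in Section~\ref{sec:networks}. In
Section~\ref{sec:main}, we combine them to obtain the main theorem and
then treat the other variants mentioned above. We close with some open
questions in Section~\ref{sec:conc}.

\section{Colored networks}
\label{sec:networks}

This section introduces the intermediate objects of our reduction. Let
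$H$ be a connected undirected multigraph without loops, with two
terminals $s\neq t$. By a \emph{route} we mean a simple $s$-$t$-path. We
call $H$ an \emph{$N$-network} if its edges are colored using exactly
$N$ colors and every route has exactly $N$ edges. Thus a route that
repeats some color must miss another one. The \emph{defect} of $H$ is
\[
  \mu(H)\coloneqq\min_{R\text{ route}}\
  \frac{\text{number of colors not appearing on }R}{N}\;.
\]

We first encode formulas as networks. A \emph{3-SAT formula} $\varphi$
is a conjunction of $m\geq1$ clauses, each on one, two, or three
variables. We assume that every variable occurs in some clause, and
write $\unsat(\varphi)$ for the smallest fraction of clauses violated by
an assignment.

\begin{lemma}\label{lem:sat}
  From a 3-SAT formula $\varphi$, one can construct in polynomial time a
  network $H$ such that $\mu(H)\geq\unsat(\varphi)/6$, and $\mu(H)=0$ if
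  $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
  The colors are the triples $(C,x,b)$, where $C$ is a clause, $x$ is a
  variable of $C$, and $b\in\{0,1\}$. Their number is $N\leq 6m$. The
  graph $H$ consists of stages connected in series from $s$ to $t$, each
  stage being a bundle of parallel paths:
  \begin{itemize}
  \item Each variable $x$ has a stage with one path for each
    $b\in\{0,1\}$. This path consists of one edge of color $(C,x,b)$ for
    each clause $C$ in which $x$ occurs.
  \item Each clause $C$ has a stage with one path for each assignment
    $\beta$ of its variables that satisfies $C$. This path consists of
    one edge of color $(C,x,1-\beta(x))$ for each variable $x$ of $C$.
  \end{itemize}
  A route picks one path per stage, i.e., an assignment $\alpha$ of all
  variables and a satisfying assignment $\beta_C$ for each clause $C$.
  It has two edges for each pair $(C,x)$, of colors $(C,x,\alpha(x))$
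  and $(C,x,1-\beta_C(x))$. So it has $N$ edges, and the number of
  missing colors equals the number of pairs $(C,x)$ with
  $\alpha(x)\neq\beta_C(x)$. Every clause violated by $\alpha$ yields
  such a pair. If $\alpha$ satisfies $\varphi$, taking its restrictions
  as the $\beta_C$ yields none.
\end{proof}

Next, we amplify the defect. Let $H^1\coloneqq H$. For $k\geq1$, obtain
$H^{k+1}$ from $H$ by replacing every edge with a new copy of $H^k$,
whose terminals are identified with the two ends of that edge. If the
edge had color $a$, each color $b$ in its copy is renamed to $(a,b)$.

\begin{lemma}\label{lem:power}
  Let $H$ be an $N$-network. Then $H^k$ is an $N^k$-network with
  $|E(H)|^k$ edges. If $\mu(H)=0$, then $\mu(H^k)=0$. If
  $\mu(H)\geq\gamma$ for some $\gamma\in(0,\frac12)$, then
  \[
    \mu(H^k)\geq\gamma_k\coloneqq\tfrac12\big(1-(1-2\gamma)^k\big)\;.
  \]
\end{lemma}
\begin{proof}
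  We use induction on $k$, the case $k=1$ being trivial. A route of
  $H^{k+1}$ consists of an outer route $R$ of $H$ and, for each edge of
  $R$, an inner route through the corresponding copy of $H^k$. Hence it
  has $N^{k+1}$ edges, which is also the number of colors. If neither
  the outer route nor any inner route misses a color, then all pairs
  $(a,b)$ appear. The number of edges of $H^{k+1}$ is clear from the
  construction.

  For the last claim, consider any route of $H^{k+1}$. Let $p_0$ and
  $p_1$ be the fractions of colors of $H$ that appear on its outer route
  $R$ not at all and exactly once, respectively. Since $R$ has $N$
  edges, we have $p_1+2(1-p_0-p_1)\leq1$, i.e., $p_1\geq1-2p_0$. If $a$
  does not appear on $R$, all pairs $(a,b)$ are missed. If $a$ appears
  once, only one inner route can supply these pairs, so at least a
  fraction $\gamma_k$ of them is missed. As $p_0\geq\gamma$ and
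  $0\leq\gamma_k\leq\frac12$, the total fraction of missing colors is at
  least
  \[
    p_0+(1-2p_0)\gamma_k
    \;=\;\gamma_k+p_0(1-2\gamma_k)
    \;\geq\;\gamma_k+\gamma(1-2\gamma_k)
    \;=\;\gamma_{k+1}\;.\qedhere
  \]
\end{proof}

The third lemma shows that the optimum value of BMST can measure the
defect exactly.

\begin{lemma}\label{lem:bmst}
  From an $N$-network $H$ and an integer $q\geq1$, one can construct, in
  time polynomial in $q$ and the size of $H$, an instance of BMST with
  optimum value
  \[
    \big(q+1+q\,\mu(H)\big)N\;.
  \]
  In this instance, $E^f$ is a Hamiltonian path and $c(e)=1$ for all
  $e\in E^\ell$.
\end{lemma}
\begin{proof}
  The leader's graph $(V,E^\ell)$ arises from $H$ by subdividing each
  edge with $q$ new vertices, numbered $1,\dots,q$. All its edges have
  $c(e)\coloneqq1$; their $d$-values play no role. We partition $V$ into
  \emph{blocks}. The first block is $V(H)$. Moreover, for each color $a$
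  and each $i=1,\dots,q$, the $i$-th new vertices of all edges of color
  $a$ form a block.

  List $V$ block by block, beginning with $s$ and $t$, and let $E^f$
  join consecutive vertices of the list. Let $e_0=\{s,t\}$ be the first
  edge of this path, and let $F$ be the set of all its other edges that
  lie within a block. With $M\coloneqq(2q+1)N$, the costs of $e\in E^f$
  are
  \[
    \big(c(e),d(e)\big)\coloneqq
    \begin{cases}
      (M,0), & \text{if } e=e_0,\\
      (0,1), & \text{if } e\in F,\\
      (1,2), & \text{if $e$ joins two different blocks;}
    \end{cases}
  \]
  see Fig.~\ref{fig:reduction}.

  Consider a route $R$ that misses $j$ colors, and let
  $R'\subseteq E^\ell$ be its subdivision, which has $(q+1)N$ edges. The
  path $R'$ connects $s$ to $t$ and meets all blocks except the $qj$
  blocks of the missing colors. Hence $(V,R'\cup F)$ has exactly $qj+1$
  components. Every edge outside $F$ has leader's cost at least $1$, so
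  \begin{equation}\label{eq:bound}
    c(T)\geq(q+1)N+qj
    \quad\text{for every connected spanning subgraph }T\supseteq R'\;.
  \end{equation}

  If the leader chooses $R'$, the follower rejects $e_0$, is left with
  $qj+1$ components after scanning $F$, and then takes $qj$ edges between
  blocks. The leader thus pays $(q+1)N+qj$. For a route with
  $j=\mu(H)N$, this is the claimed value.

  Conversely, let $X$ be any feasible choice and $Y$ the response. If
  $e_0\in Y$, the leader pays at least $M$, which is at least the
  claimed value. Otherwise, since the follower scans $e_0$ first, $X$
  must connect $s$ to $t$. Then $X$ contains $R'$ for some route $R$,
  and we apply~\eqref{eq:bound} to $T=X\cup Y$, where $j\geq\mu(H)N$.
\end{proof}

\begin{figure}
  \centering
  \small
  \begin{tikzpicture}[baseline=0pt,
      v/.style={draw,circle,minimum size=0.6cm,inner sep=0pt}]
    \node[v] (s) at (0,0) {$s$};
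    \node[v] (u) at (2,0) {$u$};
    \node[v] (t) at (4,0) {$t$};
    \draw[thick] (s) to[bend left=40] node[above] {$a$} (u);
    \draw[thick] (s) to[bend right=40] node[below] {$b$} (u);
    \draw[thick] (u) to node[above] {$a$} (t);
  \end{tikzpicture}
  \quad$\leadsto$\quad
  \begin{tikzpicture}[baseline=0pt,
      v/.style={draw,circle,minimum size=0.6cm,inner sep=0pt}]
    \node[v] (s) at (0,0) {$s$};
    \node[v] (u) at (3.2,0) {$u$};
    \node[v] (t) at (6.4,0) {$t$};
    \node[v] (a1) at (1.6,0.8) {$a'$};
    \node[v] (b1) at (1.6,-0.8) {$b'$};
    \node[v] (a2) at (4.8,0.8) {$a''$};
    \draw[thick] (s) -- (a1) -- (u) -- (a2) -- (t);
    \draw[thick] (s) -- (b1) -- (u);
    \draw[thick,dashed] (s) to[bend right=75] node[below] {$M/0$} (t);
    \draw[thick,dashed] (t) to node[below] {$0/1$} (u);
    \draw[thick,dashed] (u) to[bend left=35]
      node[below right] {$1/2$} (b1);
    \draw[thick,dashed] (b1) to node[left] {$1/2$} (a1);
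    \draw[thick,dashed] (a1) to node[above] {$0/1$} (a2);
  \end{tikzpicture}
  \caption{A $2$-network with colors $a,b$ and the instance built from
    it in Lemma~\ref{lem:bmst} for $q=1$. The blocks are $\{s,t,u\}$,
    $\{b'\}$, and $\{a',a''\}$. Leader's edges are solid. Follower's
    edges are dashed and labeled by $c(e)/d(e)$.}
  \label{fig:reduction}
\end{figure}

\section{Main hardness results}
\label{sec:main}

We now apply the three lemmas to the following promise problem, where
$\delta$ is a constant:

\medskip

(Gap-3SAT$_\delta$) Given a 3-SAT formula $\varphi$ that either is
satisfiable or has $\unsat(\varphi)\geq\delta$, decide which of the two
cases holds.

\medskip

The PCP theorem~\cite{almss98,as98} states that Gap-3SAT$_\delta$ is
NP-hard for some $\delta\in(0,1)$; see~\cite{dinur07} for a
combinatorial proof. This is the only hardness result we need, and the
value of $\delta$ is irrelevant.

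\begin{theorem}\label{thm:main}
  Let $1\leq\rho<\frac32$. Unless P$\,=\,$NP, there is no
  polynomial-time $\rho$-approximation algorithm for BMST, even if $E^f$
  is a Hamiltonian path and $c(e)=1$ for all $e\in E^\ell$.
\end{theorem}
\begin{proof}
  Take $\delta$ from the PCP theorem and set $\gamma\coloneqq\delta/6$.
  The numbers $\gamma_k$ of Lemma~\ref{lem:power} tend to $\frac12$, so
  we can fix a constant $k$ with $k+1+k\gamma_k>\rho(k+1)$. Given an
  instance $\varphi$ of Gap-3SAT$_\delta$, construct the $N$-network $H$
  of Lemma~\ref{lem:sat} and apply Lemma~\ref{lem:bmst} to $H^k$ with
  $q\coloneqq k$. This takes polynomial time.

  If $\varphi$ is satisfiable, then $\mu(H^k)=0$ and the optimum value
  is $(k+1)N^k$. If $\unsat(\varphi)\geq\delta$, then
  $\mu(H^k)\geq\gamma_k$ and the optimum value exceeds $\rho(k+1)N^k$.
  Hence a $\rho$-approximate solution costs at most $\rho(k+1)N^k$ if
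  and only if $\varphi$ is satisfiable.
\end{proof}

Since a Hamiltonian path is a spanning tree, the case
$\rho=\frac{96}{95}$ contains the main theorem of~\cite{bhh22}, as well
as its version with unit costs on $E^\ell$.

\begin{remark}
  For NP-hardness alone, neither the PCP theorem nor
  Lemma~\ref{lem:power} is needed. By Lemmas~\ref{lem:sat}
  and~\ref{lem:bmst} with $q=1$, a formula is satisfiable if and only if
  the resulting instance has optimum value $2N$.
\end{remark}

\begin{remark}
  Lemma~\ref{lem:power} can also be skipped if one starts from the same
  point as~\cite{chlebik08}. H\aa stad~\cite{hastad01} showed that, for
  systems of linear equations modulo $2$ with three variables each and
  any small $\varepsilon>0$, it is NP-hard to distinguish
  $\unsat\leq\varepsilon$ from $\unsat\geq\frac12-\varepsilon$. Use
  equations in place of clauses in Lemma~\ref{lem:sat}. A violated
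  equation is repaired by flipping one variable, so $\mu(H)=\unsat/6$.
  Lemma~\ref{lem:bmst} with $q=1$ then excludes every factor below
  $(2+\frac1{12})/2=\frac{25}{24}$, which is already larger than
  $\frac{96}{95}$.
\end{remark}

Two variants remain. For both, we borrow a transformation
from~\cite[Section~2]{bhh22} and verify it directly on our instances.
The first variant is the model of Shi \emph{et al.}~\cite{shi19}.

\begin{corollary}
  For $1\leq\rho<\frac32$, it is NP-hard to approximate BMST within
  $\rho$ on instances in which every leader's edge has a parallel
  follower's edge of the same leader's cost.
\end{corollary}
\begin{proof}
  In Lemma~\ref{lem:bmst}, give the follower a copy $e'$ of each
  leader's edge, with $c(e')\coloneqq1$ and $d(e')\coloneqq3$. He
  reaches these copies only after scanning his Hamiltonian path, so he
  never takes one. The optimum value is unchanged.
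\end{proof}

In the second variant, no two follower's edges share a vertex.

\begin{corollary}
  For $1\leq\rho<\frac32$, it is NP-hard to approximate BMST within
  $\rho$ on instances in which $E^f$ is a matching.
\end{corollary}
\begin{proof}
  In Lemma~\ref{lem:bmst}, subdivide each follower's edge $\{v,w\}$,
  where $v$ precedes $w$ in the list, by a new vertex $z$. The edge
  $\{v,z\}$ goes to the leader at cost $0$, while $\{z,w\}$ stays with
  the follower and inherits both costs. The follower's edges now form a
  matching. We show that the optimum value is unchanged.

  If the leader chooses a subdivided route together with all new edges
  $\{v,z\}$, the follower faces the same problem as before. So the old
  value is attained. Conversely, consider a solution $X\cup Y$ of cost
  less than $M$. Then the follower has rejected the edge $\{z,t\}$ that
  replaces $e_0$, so $X$ contains a $z$-$t$-path. The new vertices are
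  leaves of the leader's graph, so this path consists of $\{z,s\}$ and a
  subdivided route $R'$. Contracting all new leader's edges turns
  $X\cup Y$ into a connected spanning subgraph of the old graph that has
  the same cost and contains $R'$. By~\eqref{eq:bound}, this cost is at
  least the old optimum value.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We derived the inapproximability of BMST from the basic PCP theorem by
counting colors on paths, without passing through Steiner problems. The
argument excludes all factors below $\frac32$, although it uses only
three different follower's costs and a single expensive edge.

A large gap remains between this bound and the $(|V|-1)$-approximation
algorithm of~\cite{bhh22}, and we do not claim that $\frac32$ is best
possible. It is also remarked in~\cite{bhh22} that the bound
$\frac{96}{95}$ persists when $E^f$ is a star. Our construction does not
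cover this additional case, since it needs follower's edges within many
disjoint blocks. It would be interesting to find an equally elementary
argument for stars.

\end{document}
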